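\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3.5cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}

\title[Unconditional flocking with pressure]{On the unconditional flocking of the
Euler-alignment system with pressure in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study flocks of finite mass in $\R^N$ governed by the Euler-alignment system with
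pressure. We prove that weak solutions with finite energy and second moment flock whenever
the communication weight has a non-integrable tail, and that this fails for integrable
weights. The result needs no closure of the pressure, no smallness or regularity, and no a
priori bound on the size of the flock. For isentropic solutions that do obey such a bound,
we also find the exact decay rate of the energy and a universal self-similar profile of the
density.
\end{abstract}

\maketitle

\noindent{\tiny AMS SUBJECT CLASSIFICATIONS:} 35Q35, 35B40, 35Q92, 76N10.

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{align}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\label{eq1}\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u+P)
=-\rho\int_{\R^N}\phi(t,x,y)\,|u(x)-u(y)|^{q-2}\big(u(x)-u(y)\big)\rho(y)\dd y,\label{eq2}
\end{align}
posed in $(0,\infty)\times\R^N$, $N\ge1$, with initial data $(\rho_0,u_0)$ of total mass one.
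The unknowns are the density $\rho$ and the velocity $u$. The pressure $P$ is a nonnegative
symmetric tensor, the main example being the isentropic law $P=\rho^\gamma I$ with
$\gamma>1$. The function $\phi$ is the \emph{communication weight}, and $q>1$. The usual
Euler-alignment system is the case $q=2$.

For $q=2$, the system is the macroscopic counterpart of the Cucker--Smale model \cite{CS}
\[
\dot X_i=V_i,\qquad \dot V_i=\frac1M\sum_{j=1}^M k(|X_i-X_j|)(V_j-V_i),\qquad 1\le i\le M.
\]
The basic theorem on this model \cite{CS,HL} states that the \emph{heavy tail} condition
\begin{equation}\label{heavy}
\int_1^\infty k(r)\dd r=\infty
\end{equation}
forces all velocities to converge to their average, whatever the initial configuration. The
same is true for compactly supported solutions of the kinetic equation \cite{HT,CFRT} and
for smooth solutions of \eqref{eq1}--\eqref{eq2} with $P=0$ \cite{TT}; see \cite{CCTa} for a
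recent Lagrangian treatment. These results rest on a maximum principle. The velocities stay
bounded, so the diameter of the flock grows at most linearly, and this bounds the weight
from below on the support.

Pressure destroys the maximum principle. It can push a small amount of mass to a very high
speed. That mass may carry a fixed share of the energy to distances where communication is
too weak to dissipate it. Most flocking results with pressure avoid this difficulty by
working on the torus, near a constant state, or with a weight that is bounded from below;
see \cite{C,CTT,CDS,BMTX,CJ,AC,ACC}. The closest result for finite mass and decaying weights
is due to Tadmor \cite{T}. He considers all $q\geq2$ and a general class of
\emph{entropic} pressure tensors, whose internal energy is itself damped by the alignment.
For $\phi\gtrsim(1+|x-y|)^{-\theta}$ he proves flocking with a rate, \emph{provided} that
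\begin{equation}\label{disp}
\operatorname{diam}\operatorname{supp}\rho(t)\le C(1+t)^s\quad\text{for some $s\geq0$ with }s\theta<1 .
\end{equation}
The bound \eqref{disp} is an assumption on the solution. To our knowledge, it has remained
open whether a heavy tail by itself implies flocking in the presence of pressure.

Our main goal is to answer this question. First, we show for heavy and thin tails alike
that every weak solution has an asymptotic velocity distribution, and that this distribution
accounts for all the energy left in the system. In other words, no energy escapes with
vanishing mass. Next, we prove that \eqref{heavy} implies flocking, and that it cannot be
dropped. Finally, we return to isentropic solutions satisfying \eqref{disp} and determine
the shape of the flock. It spreads self-similarly, and its profile minimizes an
aggregation-diffusion energy determined by the tail of $\phi$.

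The method comes from the work of Chen, Tan and Tong \cite{CTT} on the torus. Following
\cite{STW}, they add to the physical energy the cross term $\int\rho u\cdot\nabla\psi\dd x$,
where $-\Delta\psi=\rho-1$. Its time derivative turns the pressure into dissipation, while
the alignment force, once symmetrized, is controlled by the dissipation of the energy. In
$\R^N$ there is no constant state and no Poincar\'e inequality. We replace $\nabla\psi$ by
$\nabla a(x/(1+t))$, for an arbitrary function $a$ with bounded Hessian. The main new point
is that the resulting alignment term is integrable in time, by Hardy's inequality in the
time variable. For the profile, we replace $\nabla\psi$ by the displacement field of an
optimal transport map.

Several other ingredients are borrowed. The functional in Lemma \ref{lem:cross} is the
hydrodynamic form of Graf's propagation observable in $N$-body scattering \cite{G,DG}. For
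quadratic $a$ it gives the pseudo-conformal identity of gas dynamics \cite{Ch}, which was
used in \cite{CCH} to obtain limits of rescaled densities of polytropic fluids. Cross terms
of virial type appear in \cite{ST} for confined flocks. Functionals of mutual distances
adapted to the weight appear in \cite{HL,CCMP}. The use of the second time derivative of the
Wasserstein distance for damped Euler equations is due to Carrillo, Choi and Tse \cite{CCT};
we prove the version needed for weak solutions.

Section 2 contains the definition of solutions, the main results and some known estimates.
The asymptotic velocity distribution is constructed in Section 3. Flocking is proved in
Section 4, and the profile is identified in Section 5.

We close with some notation. The letter $C$ denotes positive constants that may depend on
the solution but not on time. Integrals are over $\R^N$ unless indicated. We write
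$\int h\rho$ for the integral of $h$ against $\rho(t)$, and $\iint h\,\rho\rho$ for the
integral of $h(x,y)$ against $\rho(t)\otimes\rho(t)$. We set $\delta h=h(x)-h(y)$. The
push-forward of $\rho$ by $h$ is $h_\#\rho$, and $W_2$ is the quadratic Wasserstein
distance. Matrices are measured in the operator norm.

\section{Preliminaries and main results}

\subsection{Formulation of the problem}
The weight $\phi$ is Borel measurable and symmetric in $(x,y)$. We assume that there are a
nonincreasing function $k:(0,\infty)\to[0,\infty)$ and constants $\Lambda\ge1$, $r_0>0$ with
\begin{equation}\label{kernel}
\Lambda^{-1}k(|x-y|)\le\phi(t,x,y)\le\Lambda k(|x-y|)\quad(x\neq y),\qquad
k(r)\le\Lambda k(2r)\quad(0<r\le r_0).
\end{equation}
This allows the weight $(1+r^2)^{-\theta/2}$, the singular weight $r^{-N-2\alpha}$ of
\cite{CTT}, their sums, and weights of short range. Integrals containing $\phi$ are taken
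over $x\ne y$. Put
\begin{gather*}
\langle u,v\rangle=\frac12\iint\phi\,|\delta u|^{q-2}\delta u\cdot\delta v\,\rho\rho,\qquad
D=\langle u,u\rangle,\qquad G=\frac12\iint\phi\,|x-y|^q\rho\rho,\\
K=\frac12\int|u|^2\rho,\qquad V=\frac12\int|x|^2\rho,\qquad \Pi=\int\tr P .
\end{gather*}

\begin{defn}\label{def}
A \emph{weak solution} consists of a narrowly continuous curve of probability measures
$\rho(t)$, a Borel field $u$, a measurable family $P(t)$ of nonnegative symmetric
matrix-valued measures with $\Pi\in L^1_{loc}([0,\infty))$, and a measurable internal energy
$U(t)$ such that
\begin{equation}\label{closure}
0\le c_0U(t)\le\Pi(t)\quad\text{for some }c_0>0 .
\end{equation}
With $E=K+U$, we require that there is a set $\cT\subset[0,\infty)$ of full measure,
containing $0$, such that for all $t_1<t_2$ in $\cT$ and all $C^1$ functions $\psi$ and
vector fields $v$ with compact support,
\begin{align}
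\Big[\int\psi\rho\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int(\partial_t\psi+u\cdot\nabla\psi)\rho\dd t,\label{w1}\\
\Big[\int u\cdot v\,\rho\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\Big(\int(u\cdot\partial_tv+u\otimes u:\nabla v)\rho
+\int\nabla v:P-\langle u,v\rangle\Big)\dd t,\label{w2}\\
E(t_2)+\int_{t_1}^{t_2}D\dd t&\le E(t_1).\label{w3}
\end{align}
\end{defn}

All limits $t\to\infty$ are taken along $\cT$. The initial data are assumed to satisfy
\begin{equation}\label{data}
E(0)+V(0)+\iint g(|x-y|)^q\rho_0\rho_0<\infty,\qquad
g(r):=\Big|\int_{r_0}^rk(r')^{1/q}\dd r'\Big| .
\end{equation}
If $k$ is bounded and $q\le2$, the last term is controlled by $1+V(0)$. It is also finite
for every bounded, compactly supported density if $k(r)\le Cr^{-b}$ near $0$ with $b<N+q$.
We shall see in Lemma \ref{lem:disp} that the last integral in \eqref{w2} converges
absolutely.

The only constitutive assumption is \eqref{closure}. It holds for an isentropic gas, with
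$U=\frac1{\gamma-1}\int\rho^\gamma$, and for a polytropic gas, with $P=(\gamma-1)\rho eI$ and
$U=\int\rho e$. It holds with $U=\Pi/2$ for the entropic pressures of \cite{T} and for the
moments of kinetic solutions. The tensor $P$ may also include a nonnegative Reynolds
defect. The isothermal law is not covered, since its internal energy is unbounded from
below.

\subsection{Main results}
The first theorem does not depend on the tail of $k$.

\begin{thm}[Asymptotic velocity distribution]\label{thm:scatter}
Assume \eqref{kernel} and \eqref{data}. For every weak solution there is a probability
measure $\nu$ on $\R^N$, with finite second moment, such that as $t\to\infty$,
\begin{gather}
\int\Big|u-\frac{x}{1+t}\Big|^2\rho+U(t)\to0,\label{s1}\\
W_2\big(u_\#\rho(t),\nu\big)+W_2\Big(\big(\tfrac{x}{1+t}\big)_\#\rho(t),\nu\Big)\to0.\label{s2}
\end{gather}
In particular, $E(t)\to\frac12\int|\xi|^2\dd\nu(\xi)$.
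\end{thm}

\begin{rem}
The strength of \eqref{s2} lies in the convergence of second moments. Narrow convergence
alone would leave room for energy carried by ever smaller and faster parts of the flock.
\end{rem}

Our central result is the Cucker--Smale dichotomy with pressure. Let
$\bar u=\int u_0\rho_0$.

\begin{thm}[Unconditional flocking]\label{thm:flock}
Assume \eqref{kernel}.
\begin{enumerate}
\item[(i)] If $k$ satisfies \eqref{heavy}, then every weak solution with data \eqref{data}
satisfies
\begin{equation}\label{flock}
\int|u-\bar u|^2\rho+U(t)+\frac1{t^2}\int|x-\bar ut|^2\rho\to0\qquad\text{as }t\to\infty .
\end{equation}
\item[(ii)] Let $q=2$ and $k\in L^1(0,\infty)$. Fix $U(0)<\infty$ and $\rho_0$ with
$\int x\rho_0=0$ and $0<V(0)<\infty$. If $M$ is large enough, then every weak solution with
$u_0=Mx$ satisfies $\inf_{t\in\cT}\int|u-\bar u|^2\rho>0$.
\end{enumerate}
\end{thm}

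\begin{rem}
Compared with \cite{T}, part (i) removes the hypothesis \eqref{disp}, the compactness of the
support and the damping of the internal energy. It also reaches the exact threshold
\eqref{heavy}. In exchange we need the upper bound in \eqref{kernel}, and we obtain no rate.

No uniform rate is possible in this class. Let $q=2$ and $\phi=k(|x-y|)$, with $k$ bounded,
Lipschitz and vanishing at infinity. Take $P=0$, a particle of mass $1-2m$ at rest at the
origin, and two particles of mass $m$ starting from $\pm e_1$ with velocities $\pm m^{-1/2}e_1$.
Then $E(0)=1$. At any fixed time $t$, the speed of the light particles is at least
$m^{-1/2}-\int_1^{1+tm^{-1/2}}k$. Hence $E(t)\to1$ as $m\to0$.
\end{rem}

The last theorem concerns isentropic gases. Let
\begin{equation}\label{isen}
q=2,\quad \phi=(\ell^2+|x-y|^2)^{-\theta/2},\quad P=\rho^\gamma I,\quad
U=\cU[\rho]:=\frac1{\gamma-1}\int\rho^\gamma\dd x,
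\end{equation}
where $\ell\ge0$ and $0<\theta<1$. Set
\begin{gather*}
\kappa=N(\gamma-1),\qquad\lambda=\frac1{\kappa+2-\theta},\qquad
\Phi_\ell(z)=\frac{(\ell^2+|z|^2)^{1-\theta/2}}{2-\theta},\\
\Psi_\ell[n]=\frac12\iint\Phi_\ell(z-z')n(z)n(z')\dd z\dd z',\qquad
\mathcal F[n]=\cU[n]+\lambda\Psi_0[n].
\end{gather*}
A probability density is \emph{centered} if its center of mass is $0$. Let $n_*$ be the
unique centered minimizer of $\mathcal F$; see Lemma \ref{lem:min}.

\begin{thm}[Large-time profile]\label{thm:profile}
Assume \eqref{isen} with $\gamma\ge\frac{2N}{2N-\theta}$. Consider a weak solution with
finite initial energy that satisfies \eqref{disp}, and let $\bar x=\int x\rho_0$. Then, as
$t\to\infty$,
\begin{gather}
\Big\|\rho(t,\cdot)-t^{-N\lambda}n_*\Big(\frac{\cdot-\bar x-\bar ut}{t^\lambda}\Big)\Big\|_{L^1}\to0,\label{p1}\\
t^{\lambda\kappa}U(t)\to\cU[n_*]>0,\qquad t^{\lambda\kappa}\int|u-\bar u|^2\rho\to0.\label{p2}
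\end{gather}
\end{thm}

\begin{rem}
Unlike the first two theorems, Theorem \ref{thm:profile} is conditional: we do not prove
\eqref{disp}. It holds with $s=1$ whenever $\rho_0$ has compact support and $u$ is bounded.
The profile $n_*$ is radial, by uniqueness, and depends only on $N,\gamma,\theta$. In the
limiting case $\theta=0$, the alignment reduces to linear friction and $n_*$ is the
Barenblatt profile known from the damped Euler equations \cite{HPW}. We also stress that our
theorems describe all solutions in the class of Definition \ref{def}; we do not construct
solutions here.
\end{rem}

\subsection{Elementary estimates}
We use Hardy's inequality
\begin{equation}\label{hardy}
\int_0^\infty\Big(\frac1t\int_0^th\Big)^q\dd t\le\Big(\frac q{q-1}\Big)^q\int_0^\infty h^q\dd t,
\qquad h\ge0,
\end{equation}
and the Hardy--Littlewood--Sobolev inequality \cite{LL}
\begin{equation}\label{hls}
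\iint|z-z'|^{-\theta}n(z)n(z')\dd z\dd z'\le C\|n\|_{L^{2N/(2N-\theta)}}^2,\qquad0<\theta<N.
\end{equation}
The following facts on optimal transport are proved in \cite{B,M}; see also \cite{V}.

\begin{lem}[Brenier, McCann]\label{lem:OT}
Let $n,\sigma$ be probability densities. There is a gradient $T$ of a convex function with
$T_\#n=\sigma$. If the second moments are finite, then $W_2^2(n,\sigma)=\int|z-T|^2n$. Let
$\nabla T$ be the absolutely continuous part of the nonnegative matrix-valued measure $DT$.
Then $\det\nabla T>0$ holds $n$-a.e., and
\[
\int\sigma^\gamma\dd z=\int n^\gamma(\det\nabla T)^{1-\gamma}\dd z .
\]
Along the curve $((1-r)z+rT)_\#n$, $0\le r\le1$, the functional $\cU$ is convex. An
interaction energy with a strictly convex potential is strictly convex along this curve,
unless $\sigma$ is a translate of $n$.
\end{lem}

\begin{lem}[The minimizer]\label{lem:min}
Among centered probability densities, $\mathcal F$ has a unique minimizer $n_*$. Every
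centered minimizing sequence converges to $n_*$ in $L^1\cap L^\gamma$.
\end{lem}

\begin{proof}
For centered $n$, Jensen's inequality gives $\int\Phi_0\,n\le2\Psi_0[n]$. Since
$2-\theta>1$, a minimizing sequence is tight and has uniformly integrable first moments. It
is bounded in $L^\gamma$, so a subsequence converges weakly to a centered probability
density. Both terms of $\mathcal F$ are lower semicontinuous. Hence the limit is a
minimizer, and each term converges. Convergence of the norms gives strong convergence in
$L^\gamma$, and tightness then gives it in $L^1$. Uniqueness follows from
Lemma \ref{lem:OT}, because $\Phi_0$ is strictly convex.
\end{proof}

\section{Asymptotic velocity distribution}

We begin by bounding the dispersion of the flock in terms of the dissipation. Only
\eqref{w1} and \eqref{w3} are used here.

\begin{lem}[Dispersion estimate]\label{lem:disp}
Assume \eqref{kernel} and \eqref{data}. Then
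\begin{equation}\label{Vest}
V(t)^{1/2}\le V(0)^{1/2}+tE(0)^{1/2},
\end{equation}
the function $G$ is bounded on bounded time intervals, and
\begin{equation}\label{Gest}
\int_0^\infty\frac{G(t)}{(1+t)^q}\dd t<\infty .
\end{equation}
\end{lem}

\begin{proof}
By a cutoff, \eqref{w1} holds for bounded $C^1$ functions of $x$ with bounded gradient. Take
$\psi_R=|x|^2/(1+|x|^2/R^2)$, which satisfies $|\nabla\psi_R|\le2\psi_R^{1/2}$. Then
$\frac{d}{dt}(\int\psi_R\rho)^{1/2}\le(2E(0))^{1/2}$, and $R\to\infty$ gives \eqref{Vest}.

Next we claim that
\begin{equation}\label{kg}
r\,k(r)^{1/q}\le C(1+g(r)),\qquad r>0 .
\end{equation}
For $r\ge2r_0$, monotonicity gives $g(r)\ge\frac r2k(r)^{1/q}$. For $r\le r_0/2$, it gives
$g(r)\ge rk(2r)^{1/q}\ge\Lambda^{-1/q}rk(r)^{1/q}$. On the remaining interval the left side
of \eqref{kg} is bounded.

Choose $h_j\in C_c((0,\infty))$ with $0\le h_j\le k^{1/q}$, increasing a.e.\ to $k^{1/q}$.
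Define
\[
g_j(r)=\Big|\int_{r_0}^rh_j\Big|,\qquad Y_j(t)=\Big(\iint g_j(|x-y|)^q\rho\rho\Big)^{1/q}.
\]
The function $g_j(|x-y|)^q$ is $C^1$, and it is bounded together with its gradient. The
measure $\rho\otimes\rho$ solves the continuity equation on $\R^{2N}$ with velocity
$(u(x),u(y))$. Since $h_j^q\le\Lambda\phi$, H\"older's inequality yields
\[
\frac d{dt}Y_j^q\le q\iint g_j^{q-1}h_j\,|\delta u|\,\rho\rho\le qY_j^{q-1}(2\Lambda D)^{1/q}.
\]
We integrate and let $j\to\infty$ by monotone convergence. With \eqref{kg} and \eqref{data},
we obtain
\[
G(t)^{1/q}\le C\Big(1+\int_0^tD^{1/q}\dd t'\Big).
\]
As $\int_0^\infty D\dd t\le E(0)$, the function $G$ is locally bounded, and \eqref{Gest}
follows from \eqref{hardy}.
\end{proof}

For a Lipschitz field $v$, H\"older's inequality gives
\begin{equation}\label{alest}
|\langle u,v\rangle|\le\|\nabla v\|_{L^\infty}D^{1-1/q}G^{1/q}.
\end{equation}
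We can therefore enlarge the class of test functions. Identities \eqref{w1} and \eqref{w2}
remain valid for $C^1$ functions satisfying, locally uniformly in time,
\[
|\psi|+|\partial_t\psi|\le C(1+|x|^2),\qquad |\nabla\psi|+|v|+|\partial_tv|\le C(1+|x|),
\qquad|\nabla v|\le C .
\]
To see this, multiply them by a standard cutoff at radius $R$. The truncated fields $v$ are
Lipschitz uniformly in $R$, so dominated convergence applies by \eqref{Vest} and
\eqref{alest}. In particular, $\int u\rho=\bar u$ on $\cT$.

We now introduce the cross term. Fix $t_0>0$ and write
\[
\xi=\frac x{t+t_0},\qquad Q(t)=\frac12\int|u-\xi|^2\rho .
\]
For $a\in C^2(\R^N)$ with bounded Hessian, define
\[
J_a(t)=\int\big(a(\xi)+\nabla a(\xi)\cdot(u-\xi)\big)\rho .
\]

\begin{lem}[Cross term identity]\label{lem:cross}
On $\cT$, the function $J_a$ agrees with a locally absolutely continuous function, and
\begin{equation}\label{cross}
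\frac d{dt}J_a=\frac1{t+t_0}\int\nabla^2a(\xi):\big((u-\xi)\otimes(u-\xi)\rho+P\big)
-\langle u,\nabla a(\xi)\rangle .
\end{equation}
For $a_0(\xi)=|\xi|^2/2$, we have $J_{a_0}=K-Q$ and
\begin{equation}\label{cross0}
\frac d{dt}J_{a_0}=\frac{2Q+\Pi}{t+t_0}-\frac{\langle u,x\rangle}{t+t_0}.
\end{equation}
\end{lem}

\begin{proof}
Take $\psi=a(\xi)-\xi\cdot\nabla a(\xi)$ in \eqref{w1} and $v=\nabla a(\xi)$ in \eqref{w2}.
With $H=\nabla^2a(\xi)/(t+t_0)$,
\[
\partial_t\psi=\xi\cdot H\xi,\qquad\nabla\psi=\partial_tv=-H\xi,\qquad\nabla v=H .
\]
Thus $\partial_t\psi+u\cdot\nabla\psi+u\cdot\partial_tv+u\otimes u:\nabla v=(u-\xi)\cdot H(u-\xi)$.
The sum of the two identities is \eqref{cross}, and \eqref{cross0} is a special case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scatter}]
Take $t_0=1$. By \eqref{alest} and Young's inequality,
\begin{equation}\label{alest2}
|\langle u,\nabla a(\xi)\rangle|\le\|\nabla^2a\|_{L^\infty}\Big(D+\frac G{(1+t)^q}\Big),
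\end{equation}
and the right side is integrable on $(0,\infty)$ by Lemma \ref{lem:disp}. Since
$J_{a_0}\le K\le E(0)$, integrating \eqref{cross0} gives
\begin{equation}\label{Qint}
\int_0^\infty\frac{2Q+\Pi}{1+t}\dd t<\infty .
\end{equation}
It follows that $J_{a_0}$ has a limit at infinity. The energy is nonincreasing on $\cT$, so
$Q+U=E-J_{a_0}$ has a limit too. By \eqref{Qint} and \eqref{closure}, this limit is zero.
This proves \eqref{s1}.

Set
\[
\omega(t)=\int_t^\infty\Big(\frac{2Q+\Pi}{1+t'}+D+\frac G{(1+t')^q}\Big)\dd t',
\qquad\mu_t=u_\#\rho(t).
\]
Then $\omega(t)\to0$. Because $P\ge0$, we have
$|\int\nabla^2a:P|\le\|\nabla^2a\|_{L^\infty}\Pi$. So \eqref{cross} and \eqref{alest2} give
$|J_a(t')-J_a(t)|\le\|\nabla^2a\|_{L^\infty}\omega(t)$ for $t<t'$ in $\cT$. By Taylor's
formula, $|\int a\dd\mu_t-J_a(t)|\le\|\nabla^2a\|_{L^\infty}Q(t)$. Hence
\begin{equation}\label{cauchy}
\Big|\int a\dd\mu_{t'}-\int a\dd\mu_t\Big|\le\|\nabla^2a\|_{L^\infty}\big(\omega(t)+Q(t)+Q(t')\big).
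\end{equation}
The measures $\mu_t$ have bounded second moments. By \eqref{cauchy} with $a\in C_c^\infty$,
they converge narrowly to a probability measure $\nu$.

It remains to exclude a loss of second moment. Fix a smooth function $A$ with
$0\le A\le|\xi|^2$, equal to $0$ for $|\xi|\le1$ and to $|\xi|^2$ for $|\xi|\ge2$. The
Hessian of $a_L(\xi)=L^2A(\xi/L)$ is bounded independently of $L$. So for each $t\in\cT$,
\[
\limsup_{t'\to\infty}\int_{|\xi|\ge2L}|\xi|^2\dd\mu_{t'}
\le\int_{|\xi|\ge L}|\xi|^2\dd\mu_t+C\big(\omega(t)+Q(t)\big).
\]
Letting $L\to\infty$ and then $t\to\infty$, we see that the second moments are
asymptotically uniformly integrable. Therefore $W_2(\mu_t,\nu)\to0$. Finally,
$W_2^2(\mu_t,\xi_\#\rho(t))\le2Q(t)\to0$, which completes the proof of \eqref{s2}.
\end{proof}

\section{Flocking for heavy tails}

In view of Theorem \ref{thm:scatter}, flocking is the statement that $\nu$ is a point mass.

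\begin{proof}[Proof of Theorem \ref{thm:flock}]
(i) Let $\nu_t=(\frac x{1+t})_\#\rho(t)$, and suppose that $\nu$ is not a point mass. Then
there is $d\in(0,1)$ such that the open set $O=\{(\xi,\xi'):d<|\xi-\xi'|<1/d\}$ satisfies
$\nu\otimes\nu(O)>d$. By \eqref{s2}, we have $\nu_t\otimes\nu_t(O)>d$ for all large
$t\in\cT$. For these times,
\[
\frac{G(t)}{(1+t)^q}\ge\frac1{2\Lambda}\iint_Ok\big((1+t)|\xi-\xi'|\big)|\xi-\xi'|^q\dd\nu_t\dd\nu_t
\ge\frac{d^{q+1}}{2\Lambda}\,k\Big(\frac{1+t}d\Big).
\]
The left side is integrable by \eqref{Gest}, while the right side is not, by \eqref{heavy}.
This contradiction shows that $\nu$ is a point mass. By conservation of momentum it is
located at $\bar u$. Now \eqref{flock} follows from \eqref{s1} and \eqref{s2}.

(ii) Here $g(r)\le C(1+r)$, so \eqref{data} holds, and $\bar u=0$. Write $V_0=V(0)$, and take
$M$ so large that $U(0)\le M^2V_0$. Then $E(0)\le2M^2V_0$. We use Lemma \ref{lem:cross} with
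$t_0=1/M$, for which $Q(0)=0$ and $J_{a_0}(0)=M^2V_0$. By \eqref{Vest},
\[
\iint|x-y|^2\rho\rho\le4V(t)\le r(t)^2,\qquad r(t):=\sqrt{8V_0}\,M(t+t_0).
\]
The function $\Theta(b)=\int_0^bk(\sqrt{b'})\dd b'$ is concave and nondecreasing, and it
satisfies
\[
r^2k(r)\le\Theta(r^2),\qquad\int_0^\infty\Theta(r^2)r^{-2}\dd r=2\|k\|_{L^1}.
\]
Jensen's inequality gives $G(t)\le\frac\Lambda2\Theta(r(t)^2)$, and hence
\[
\int_0^\infty\frac{G}{(t+t_0)^2}\dd t\le\Lambda\sqrt{8V_0}\,\|k\|_{L^1}M .
\]
We integrate \eqref{cross0}, drop its nonnegative term, and use \eqref{alest} with
$\int_0^\infty D\dd t\le2M^2V_0$. This yields
\[
K(t)\ge J_{a_0}(t)\ge M^2V_0-C_1M^{3/2},\qquad t\in\cT,
\]
where $C_1$ depends only on $\Lambda$, $V_0$ and $\|k\|_{L^1}$. The right side is positive
for large $M$.
\end{proof}

\section{Long time behavior of the density}

This section is devoted to Theorem \ref{thm:profile}. We need a second cross term, which
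detects oscillations of the density at all scales. It is $\int nw\cdot(z-T)\dd z$, where $T$
is an optimal map. This quantity is the time derivative of $\frac12W_2^2$, and we estimate
its derivative after a mollification.

Let $\chi$ be the multiple of $e^{-\sqrt{1+|z|^2}}$ with unit integral, and let
$\chi_j(z)=j^N\chi(jz)$. As before, $\kappa=N(\gamma-1)$.

\begin{lem}[Dissipation estimate for the density]\label{lem:W}
Let $\mathcal I$ be a bounded interval, and let $c$ be smooth and positive on its closure.
Let $n(\tau)$ be a narrowly continuous curve of probability densities that solves
\[
\partial_\tau n+\nabla\cdot(nw)=0,\qquad
\partial_\tau(nw)+\nabla\cdot(nw\otimes w)+c(\tau)\nabla n^\gamma=f
\]
in distributions on $\mathcal I\times\R^N$. Assume that $n$ and $f$ vanish outside a fixed
ball, that $f\in L^1$, and that $\int n|w|^2$ and $\cU[n]$ are essentially bounded.

Let $\sigma\in L^\gamma$ be a compactly supported probability density. Put $n_j=\chi_j*n$ and
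$\cW_j=\frac12W_2^2(n_j,\sigma)$, and let $T_j(\tau)$ be the optimal map from $n_j(\tau)$ to
$\sigma$. If $Z\in L^1(\mathcal I)$ satisfies, for a.e.\ $\tau$,
\begin{equation}\label{Z}
\int n|w|^2+c\Big(\cU[\sigma]-\cU[n_j]+\kappa\big(\cU[n]-\cU[n_j]\big)\Big)
+\int f\cdot(z-\chi_j*T_j)\le Z,
\end{equation}
then $\cW_j''\le Z$ in distributions.
\end{lem}

\begin{proof}
In this proof the constants depend on $j$. Every derivative of $\chi_j$ is bounded by
$C\chi_j$, and $\chi_j(z-z')$ is comparable to $\chi_j(z)$ for $z'$ in a fixed ball. Hence
$n_j$ is comparable to $\chi_j$, and $b=\chi_j*(nw)/n_j$ is bounded together with its
spatial derivatives. Define
\[
\Sigma=\chi_j*(nw\otimes w+cn^\gamma I)-n_jb\otimes b .
\]
The Cauchy--Schwarz and Jensen inequalities give $\Sigma\ge cn_j^\gamma I$. The mollified
equations read
\[
\partial_\tau n_j+\nabla\cdot(n_jb)=0,\qquad
\partial_\tau b+b\cdot\nabla b=A:=\frac{\chi_j*f-\nabla\cdot\Sigma}{n_j}.
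\]
Moreover, $|A|+|\nabla A|\le m(\tau):=C(1+\|f(\tau)\|_{L^1})$.

Fix $\tau$ and write $T=T_j(\tau)$. Let $X(r,z)$ be the flow of $b$ with $X(\tau,z)=z$. It
transports $n_j(\tau)$ to $n_j(r)$, so
\[
\cW_j(r)\le\Gamma(r):=\frac12\int|X(r,z)-T(z)|^2n_j(\tau,z)\dd z,
\]
with equality at $r=\tau$. The function $\Gamma$ belongs to $W^{2,1}$, and
\[
\Gamma''(r)=\int\big(|b(r,X)|^2+A(r,X)\cdot(X-T)\big)n_j(\tau,z)\dd z .
\]
Since $T$ is bounded, $|\Gamma''|\le Cm$. Replacing $X$ by $z$ in this formula causes an
error of at most $C|r-\tau|m(r)$.

Let $\tau$ be a Lebesgue point of $m$ and of the map
$r\mapsto A(r)\in L^1((1+|z|)\chi_j\dd z)$. Then
\begin{equation}\label{second}
\limsup_{h\to0}\frac{\cW_j(\tau+h)+\cW_j(\tau-h)-2\cW_j(\tau)}{h^2}
\le\int n_j|b|^2+\int n_jA\cdot(z-T).
\end{equation}
For every $\tau$, these difference quotients are at most
$Ch^{-1}\int_{\tau-h}^{\tau+h}m$, and this bound converges in $L^1_{loc}$. By Fatou's lemma,
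it suffices to show that the right side of \eqref{second} is at most the left side of
\eqref{Z}.

The tensor $\Sigma$ and its derivatives decay exponentially, $T$ is bounded, and $DT\ge0$.
Integrating by parts with a cutoff at infinity, and using that $\chi$ is even, we find
\[
\int n_jA\cdot(z-T)=\int f\cdot(z-\chi_j*T)+\int\tr\Sigma-\int\Sigma:DT .
\]
By the definition of $\Sigma$,
\[
\int n_j|b|^2+\int\tr\Sigma=\int n|w|^2+c\kappa\,\cU[n].
\]
Let $\Delta=\det\nabla T$. The arithmetic-geometric mean inequality and the convexity of
$r\mapsto r^{-\kappa}$ give
\[
\tr\nabla T\ge N\Delta^{1/N}\ge N-\frac{\Delta^{1-\gamma}-1}{\gamma-1}.
\]
With Lemma \ref{lem:OT}, we conclude that
\[
\int\Sigma:DT\ge c\int n_j^\gamma\tr\nabla T\ge c\big(\kappa\,\cU[n_j]+\cU[n_j]-\cU[\sigma]\big).
\]
Combining these relations gives the left side of \eqref{Z}.
\end{proof}

We turn to the proof of Theorem \ref{thm:profile}. After a Galilean transformation and a
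translation, $\bar u=\bar x=0$, so that $\int u\rho=\int x\rho=0$ on $\cT$. As $\theta<1$, we
may assume $s\ge1>\lambda$ in \eqref{disp}. For $t\ge1$, introduce self-similar variables by
\[
\tau=\ln t,\qquad z=t^{-\lambda}x,\qquad\rho=t^{-N\lambda}n(\tau,z),\qquad
u=t^{\lambda-1}\big(w(\tau,z)+\lambda z\big),
\]
and set
\[
\varepsilon=t^{\lambda\theta-1},\qquad\eta=t^{s\theta-1},\qquad\ell_\tau=\ell t^{-\lambda},
\qquad\phi_\tau(z)=(\ell_\tau^2+|z|^2)^{-\theta/2}.
\]
Note that $\varepsilon\le\eta$, and that $\eta$ decays exponentially in $\tau$. We write
$\delta h=h(z)-h(z')$ and
\[
(v_1,v_2)_\tau=\frac12\iint\phi_\tau(z-z')\,\delta v_1\cdot\delta v_2\,nn,\qquad\cD=(w,w)_\tau .
\]
Since $\lambda(\kappa+2)=1+\lambda\theta$, the pair $(n,w)$ solves the system of
Lemma \ref{lem:W} with $c=1/\varepsilon$ and
\begin{equation}\label{force}
f=(1-2\lambda)nw+\lambda(1-\lambda)nz
-\frac n\varepsilon\int\phi_\tau(z-z')(\delta w+\lambda\,\delta z)\,n(z')\dd z' .
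\end{equation}
By \eqref{disp}, we have $\phi_\tau\ge\varepsilon/(C\eta)$ on the support of $n\otimes n$.
Moreover, $\int nw=\int nz=0$ and $(z,z)_\tau\le(2-\theta)\Psi_{\ell_\tau}[n]$. Therefore
\begin{equation}\label{poin}
\varepsilon\int n|w|^2\le C\eta\,\cD,\qquad\varepsilon\int n|z|^2\le C\eta\,\Psi_{\ell_\tau}[n].
\end{equation}

\medskip
\noindent\emph{Step 1: Dissipation of the modified energy.}
Let $B=\int u\cdot x\,\rho$ and $\Psi=\Psi_\ell[\rho]$. Since
$\nabla\Phi_\ell(x-y)=\phi\,(x-y)$, identities \eqref{w1} and \eqref{w2} give
\[
V'=B,\qquad B'=2K+\kappa U-\langle u,x\rangle,\qquad\Psi'=\langle u,x\rangle .
\]
Put $\hat u=u-\lambda x/t$ and $\hat K=\frac12\int|\hat u|^2\rho$, and define
\[
H=\hat K+U+\frac\lambda t\Psi=E-\frac\lambda tB+\frac{\lambda^2}{t^2}V+\frac\lambda t\Psi .
\]
For $q=2$, the form $\langle\cdot,\cdot\rangle$ is bilinear, and
$\langle\hat u,\hat u\rangle=D-2\lambda\langle u,x\rangle/t+\lambda^2G/t^2$. Thus
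\eqref{w3} implies
\[
H'\le-\langle\hat u,\hat u\rangle+\frac{\lambda^2G-\lambda\Psi}{t^2}
-\frac{2\lambda\hat K+\lambda\kappa U}t+\frac{\lambda(1-\lambda)}{t^2}\int\hat u\cdot x\,\rho .
\]
Here and below, differential inequalities for $H$ are understood in integrated form between
times of $\cT$. From $G\le(2-\theta)\Psi$ and $\lambda(2-\theta)-1=-\lambda\kappa$, we get
$\lambda^2G-\lambda\Psi\le-\lambda^2\kappa\Psi$. In the new variables,
\[
\cH:=t^{\lambda\kappa}H=\frac\varepsilon2\int n|w|^2+\cU[n]+\lambda\Psi_{\ell_\tau}[n]
\]
therefore satisfies
\[
\frac{d\cH}{d\tau}\le-\cD+\frac{\lambda(\kappa-2)}2\,\varepsilon\int n|w|^2
+\lambda(1-\lambda)\,\varepsilon\int nw\cdot z\le-(1-C\eta)\cD+C\eta\cH,
\]
where the last step uses \eqref{poin}. The function $\eta$ is integrable and tends to zero.
By Gronwall's inequality, there is $\tau_0$ such that
\begin{equation}\label{Hlim}
\sup_{\tau\ge\tau_0}\cH<\infty,\qquad\int_{\tau_0}^\infty\cD\dd\tau<\infty,\qquad
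\cH_\infty:=\lim_{\tau\to\infty}\cH\ \text{ exists}.
\end{equation}
In particular, $n$ is bounded in $L^1\cap L^\gamma$. The assumption on $\gamma$ and
\eqref{hls} then give
\begin{equation}\label{phib}
\iint\phi_\tau\,nn\le C .
\end{equation}
By the Cauchy--Schwarz inequality, $f$ is integrable on bounded time intervals. So
Lemma \ref{lem:W} applies on every bounded subinterval of $(\tau_0,\infty)$.

\medskip
\noindent\emph{Step 2: Identification of the limit energy.}
Fix a compactly supported probability density $\sigma\in L^\gamma$. We claim that
\begin{equation}\label{claim}
\cH_\infty\le\mathcal F[\sigma].
\end{equation}
Let $S=\chi_j*T_j$. Then $|S|\le C$, with $C$ depending on $\sigma$ but not on $j$ or $\tau$.
By \eqref{force},
\[
\varepsilon\int f\cdot(z-S)=\varepsilon\int n\big((1-2\lambda)w+\lambda(1-\lambda)z\big)\cdot(z-S)
-(w,z-S)_\tau+\lambda(z,S-z)_\tau=:\sum_{i=1}^3L_i .
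\]
Estimates \eqref{poin} and \eqref{Hlim} give $|L_1|\le C\eta(\cD+1)$. By \eqref{phib},
\[
|L_2|\le C\cD^{1/2}\Big(\Psi_{\ell_\tau}[n]+\iint\phi_\tau\,nn\Big)^{1/2}\le C\cD^{1/2}.
\]
The function $\Phi_{\ell_\tau}$ is convex, with gradient $\phi_\tau(z)z$. Using convexity,
then Jensen's inequality for the average $S=\chi_j*T_j$, and finally $(T_j)_\#n_j=\sigma$,
we obtain
\begin{align*}
L_3&\le\frac\lambda2\iint\big(\Phi_{\ell_\tau}(\delta S)-\Phi_{\ell_\tau}(\delta z)\big)nn\\
&\le\frac\lambda2\iint\Phi_{\ell_\tau}(\delta T_j)\,n_jn_j-\lambda\Psi_{\ell_\tau}[n]
=\lambda\big(\Psi_{\ell_\tau}[\sigma]-\Psi_{\ell_\tau}[n]\big).
\end{align*}
We insert these bounds in Lemma \ref{lem:W} and let $j\to\infty$. The functions $\cW_j$
converge locally uniformly to $\cW=\frac12W_2^2(n,\sigma)$, and $\cU[n_j]\to\cU[n]$
boundedly. Using \eqref{poin} once more for the kinetic energy, we arrive at
\begin{equation}\label{Wineq}
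\varepsilon\cW''+\cH\le\cU[\sigma]+\lambda\Psi_{\ell_\tau}[\sigma]+C\big(\eta\cD+\eta+\cD^{1/2}\big)
\end{equation}
in distributions on $(\tau_0,\infty)$.

Choose $0\le\zeta\in C_c^\infty((0,1))$ with unit integral, and test \eqref{Wineq} with
$\zeta_i=\zeta(\cdot-i)$. We have $|(\varepsilon\zeta_i)''|\le C\varepsilon$, and
\[
\varepsilon\cW\le C\varepsilon\Big(1+\int n|z|^2\Big)\le C\eta
\]
by \eqref{poin}. Hence the contribution of $\varepsilon\cW''$ tends to zero as $i\to\infty$.
So does that of the last term in \eqref{Wineq}, by \eqref{Hlim}. Since
$\Psi_{\ell_\tau}[\sigma]\to\Psi_0[\sigma]$, the claim \eqref{claim} follows.

\medskip
\noindent\emph{Step 3: Convergence to the profile.}
Apply \eqref{claim} to the normalized restriction of $n_*$ to a ball, and let the radius
tend to infinity. This gives $\cH_\infty\le\mathcal F[n_*]$. On the other hand, $n(\tau)$ is
centered and $\Psi_0\le\Psi_{\ell_\tau}$, so
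\[
\mathcal F[n_*]+\frac\varepsilon2\int n|w|^2\le\mathcal F[n(\tau)]+\frac\varepsilon2\int n|w|^2\le\cH(\tau).
\]
Consequently $\varepsilon\int n|w|^2\to0$ and $\mathcal F[n(\tau)]\to\mathcal F[n_*]$. By
Lemma \ref{lem:min}, $n(\tau)\to n_*$ in $L^1\cap L^\gamma$. This is \eqref{p1}, and it also
gives $t^{\lambda\kappa}U=\cU[n]\to\cU[n_*]$. Finally, by \eqref{poin} and \eqref{Hlim},
\[
t^{\lambda\kappa}\int|u|^2\rho=\varepsilon\int n|w+\lambda z|^2
\le2\varepsilon\int n|w|^2+C\eta\to0 .
\]
This proves \eqref{p2} and completes the proof of Theorem \ref{thm:profile}. \qed

\end{document}
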